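\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}{Claim}
\newenvironment{claimproof}
 {\begin{proof}[Proof of Claim]\renewcommand{\qedsymbol}{$\lrcorner$}}
 {\end{proof}}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\NP}{\ensuremath{\mathsf{NP}}}
\newcommand{\ve}[1]{\mathbf{#1}}
\DeclareMathOperator{\td}{td}

\title{A Short Hardness Proof for Integer Programming\\ with Incidence Treedepth Five}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Integer programs with small coefficients are tractable when their primal or dual treedepth is bounded.
Eiben, Ganian, Knop, Ordyniak, Pilipczuk, and Wrochna [IPCO 2019] showed that this fails for incidence treedepth: feasibility of $A\ve{x}=\ve{0}$, $\ve{l}\le\ve{x}\le\ve{u}$ over the integers is \NP-hard for matrices with entries in $\{-1,0,1\}$ and incidence treedepth at most~$5$.

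We give a simpler proof of their theorem.
It rests on one observation: a graph is $3$-colorable exactly when some integer leaves a remainder of at most $2$ modulo the prime of each vertex, and a remainder of at least $3$ modulo the product of the two primes of each edge.
All these conditions are box constraints on a remainder, so one gadget expresses them all.
Separately, we show that the constant $5$ is optimal unless $\mathsf{P}=\NP$.
\end{abstract}

\section{Introduction}

We study the feasibility of integer programs in \emph{standard form}.
The input is a matrix $A\in\ZZ^{m\times n}$, a right-hand side $\ve{b}\in\ZZ^m$, and bounds $\ve{l},\ve{u}\in\ZZ_\infty^n$, where $\ZZ_\infty=\ZZ\cup\{-\infty,\infty\}$.
The question is whether the following system has a solution:
\begin{equation}
A\ve{x}=\ve{b},\qquad \ve{l}\le\ve{x}\le\ve{u},\qquad \ve{x}\in\ZZ^n. \tag{IP}\label{IP}
\end{equation}

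Many tractable cases of \eqref{IP} are described by the pattern of nonzeros in $A$.
Kouteck\'y, Levin, and Onn~\cite{KLO} gave fixed-parameter algorithms in terms of the largest coefficient and the treedepth of the primal or the dual graph of $A$.
They asked whether the incidence graph could be used instead.
Eiben et al.~\cite{EGKOPW} proved that it cannot.
Their theorem now marks a limit for the recent fixed-parameter algorithms for $4$-block integer programming by Jansen, Ohnesorge, and Wambsganz~\cite{JOW} and by Kouteck\'y, Lassota, and Ligthart~\cite{KLL}.

The proof in~\cite{EGKOPW}, which builds on~\cite{EGKO}, stores a truth assignment in the remainders of one integer modulo distinct primes.
This device goes back to Stockmeyer and Meyer~\cite{SM}, and Fernau and Krebs~\cite{FK} applied it to $3$-colorings to obtain lower bounds for unary automata.
It also appears in other hardness proofs for integer programs with large coefficients.
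Cslovjecsek et al.~\cite{CKLPP} reduce from \textsc{3-SAT} with one global variable, while Ganian and Ordyniak~\cite{GO} and Dvo\v{r}\'ak et al.~\cite{DEGKO} reduce from \textsc{3-Coloring} with one global variable for each color.
Systems that confine remainders to intervals were studied in general by Deppert, Jansen, and Klein~\cite{DJK}.

\paragraph{Our Contribution.}
We give a simpler proof of the following theorem.

\begin{theorem}[Eiben et al.~\cite{EGKOPW}]\label{thm:main}
Feasibility of \eqref{IP} is \NP-hard, even for instances with $A\in\{-1,0,1\}^{m\times n}$, $\ve{b}=\ve{0}$, and $\td_I(A)\le5$.
\end{theorem}

The original reduction starts from \textsc{3-SAT} and treats variables and clauses with separate gadgets.
For every clause it solves three simultaneous congruences to find the falsifying remainder.
It then shifts the range of an auxiliary variable so that this remainder is skipped.
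In our reduction the forbidden remainders of every edge are $0$, $1$, and $2$.
No congruence has to be solved and no range shifted, and a single gadget with a single correctness argument serves throughout.

Two ingredients are borrowed: the encoding of a coloring by remainders, as in~\cite{FK}, and the replacement of a coefficient $q$ by $q$ equal variables, from~\cite{EGKOPW}.
Our point is that for colorings the permitted remainders already form intervals, so the two fit together directly.
Both are proved in full below.

In Section~\ref{sec:four}, which is not needed for Theorem~\ref{thm:main}, we add a matching algorithm that we have not found in the literature.

\begin{theorem}\label{thm:four}
Feasibility of \eqref{IP} can be decided in polynomial time for instances with $A\in\{-1,0,1\}^{m\times n}$ and $\td_I(A)\le4$.
\end{theorem}

\subsection*{Preliminaries}
We write $[\alpha:\beta]$ for the set of integers from $\alpha$ to $\beta$, and $y\bmod q$ for the element of $[0:q-1]$ congruent to $y$ modulo $q$.

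\paragraph{Incidence Graphs and Treedepth.}
The vertices of the \emph{incidence graph} $G_I(A)$ are the rows (equations) and the columns (variables) of $A$.
A row and a column are adjacent if their common entry is nonzero.
The bounds $\ve{l},\ve{u}$ play no role in this graph.

A single vertex has \emph{treedepth} $1$, a larger connected graph $G$ has treedepth $\td(G)=1+\min_v\td(G-v)$, and a disconnected graph has the largest treedepth of its components; see~\cite{NO}.
In particular, deleting a vertex lowers the treedepth by at most one.
We put $\td_I(A)=\td(G_I(A))$.

Besides the \NP-hardness of \textsc{3-Coloring}~\cite{GJ}, the proof of Theorem~\ref{thm:main} uses two textbook facts~\cite{HW}.

\begin{theorem}[Chinese Remainder Theorem]
For distinct primes $p_1,\dots,p_k$ and any integers $c_1,\dots,c_k$, there is an integer $y$ with $y\equiv c_i\pmod{p_i}$ for all $i$.
\end{theorem}

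\begin{theorem}[Chebyshev]
The $k$-th prime is $\Oh(k\log k)$.
\end{theorem}

Thus trial division lists the first $k$ odd primes in time polynomial in $k$.

\section{Proof of Theorem~\ref{thm:main}}

\paragraph{Proof Idea.}
Each vertex receives a prime, and its color is the remainder of an integer $y$ modulo this prime.
Take an edge whose ends have the primes $3$ and $5$.
Its three monochromatic colorings correspond to $y\bmod15\in\{0,1,2\}$, and its six proper ones to $y\bmod15\in\{5,6,7,10,11,12\}$.
The bound $y\bmod 15\ge3$ separates the two groups, and the same threshold works for every edge.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $H=(V,E)$ be an instance of \textsc{3-Coloring}.
Assign the first $|V|$ odd primes to the vertices, and let $p_v$ be the prime of $v$.
Consider the following conditions on an integer $y$:
\begin{align}
y\bmod p_v&\in[0:2] &&\text{for all } v\in V, \label{eq:vertex}\\
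y\bmod p_up_v&\in[3:p_up_v-1] &&\text{for all } uv\in E. \label{eq:edge}
\end{align}

\begin{claim}\label{clm:coloring}
Some integer $y$ satisfies \eqref{eq:vertex} and \eqref{eq:edge} if and only if $H$ is $3$-colorable.
\end{claim}
\begin{claimproof}
An integer $y$ satisfying \eqref{eq:vertex} defines a map $c\colon V\to\{0,1,2\}$ by $c(v)=y\bmod p_v$.
By the Chinese Remainder Theorem, every map $V\to\{0,1,2\}$ arises in this way.
For $uv\in E$ and $k\in\{0,1,2\}$ we have
\[
c(u)=c(v)=k \iff p_u \text{ and } p_v \text{ divide } y-k \iff y\bmod p_up_v=k.
\]
So $y$ satisfies \eqref{eq:edge} exactly when $c$ is a proper coloring.
\end{claimproof}

\paragraph{Remainder Gadget.}
Each of our conditions reads $y\bmod q\in[\alpha:\beta]$ with $0\le\alpha\le\beta<q$.
For each of them we introduce fresh integer variables $r,z_0,z_1,\dots,z_q$ and require
\begin{equation}\label{eq:gadget}
y=r+z_1+\dots+z_q,\qquad z_i=z_0\quad(1\le i\le q),\qquad \alpha\le r\le\beta.
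\end{equation}
The variables $y$ and $z_0,\dots,z_q$ are unbounded.
The equations reduce to $y=r+qz_0$, so for a given $y$ the gadget has a solution exactly when $y\bmod q\in[\alpha:\beta]$.

Together, the gadgets form an instance of \eqref{IP} with $\ve{b}=\ve{0}$ and all entries of $A$ in $\{-1,0,1\}$.
By Claim~\ref{clm:coloring}, it is feasible if and only if $H$ is $3$-colorable.
There are $|V|+|E|$ gadgets, each with $q=\Oh(|V|^2\log^2|V|)$, so the construction takes polynomial time.

\begin{claim}
The matrix $A$ satisfies $\td_I(A)\le5$.
\end{claim}
\begin{claimproof}
Deleting $y$ from $G_I(A)$ separates the gadgets.
In each gadget, delete the first equation of \eqref{eq:gadget} and the variable $z_0$.
What remains is the isolated vertex $r$ and $q$ disjoint edges, each joining a variable $z_i$ to its equation $z_i=z_0$.
This graph has treedepth $2$, so $\td_I(A)\le1+2+2=5$.
\end{claimproof}
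This proves the theorem.
\end{proof}

The infinite bounds can be avoided.
Conditions \eqref{eq:vertex} and \eqref{eq:edge} depend only on $y$ modulo $P=\prod_{v\in V}p_v$, a number with polynomially many bits.
Hence $y$ and all the variables $z_i$ may be confined to $[0:P]$.

\section{A Complementary Tractability Result}\label{sec:four}

We now prove Theorem~\ref{thm:four}.
Throughout, all matrices have entries in $\{-1,0,1\}$, and $\|\cdot\|$ is the maximum norm.

\paragraph{Circuits.}
A \emph{circuit} of $A$ is a nonzero vector of $\ker A$ with inclusion-minimal support, scaled so that its entries are integers with greatest common divisor $1$.
We use the conformal decomposition theorem~\cite{Roc}: every $\ve{w}\in\ker A$ is a sum $\sum_i\lambda_i\ve{g}^i$ of at most $n$ terms, where $\lambda_i>0$, each $\ve{g}^i$ is a circuit, and every nonzero entry of $\ve{g}^i$ has the sign of the corresponding entry of $\ve{w}$.
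The next two lemmas show that at treedepth $4$ all circuits are small.

\begin{lemma}\label{lem:det}
If $G_I(B)$ is connected and $\td_I(B)\le3$, then every square submatrix of $B$ has determinant of absolute value at most $2$.
\end{lemma}
\begin{proof}
For some vertex $w$, every component of $G_I(B)-w$ has treedepth at most $2$, and is therefore a star (possibly a single vertex).
Let $F$ be the incidence graph of a square submatrix.
The absolute value of the determinant is at most the number of perfect matchings of $F$.
A forest has at most one perfect matching, so we may assume that $F$ contains $w$.
A perfect matching is then determined by the partner $x$ of $w$.
Since $F-w-x$ has a perfect matching, the star of $F-w$ containing $x$ is the only one of odd order.
Moreover, this star is either $x$ alone or a three-vertex path ending in $x$.
This leaves at most two choices for $x$.
\end{proof}

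\begin{lemma}\label{lem:circuits}
Let $A$ be an $m\times n$ matrix with $m,n\ge1$.
If $G_I(A)$ is connected and $\td_I(A)\le4$, then every circuit $\ve{g}$ of $A$ satisfies $\|\ve{g}\|\le32m^2n$.
\end{lemma}
\begin{proof}
Delete a row or column $v$ so that the remaining matrix $A'$ has $\td_I(A')\le3$.
Up to permutations, $A'$ is block diagonal, and Lemma~\ref{lem:det} applies to each block.

First let $\ve{g}$ be a circuit of $A$ if $v$ is a column, or a circuit of $A'$ if $v$ is a row.
Pick a column $j$ in its support, taking $j=v$ if possible.
The other columns in the support are linearly independent columns of $A'$, and the numbers $-g_i/g_j$ are the coefficients that express column $j$ through them.
Compute these coefficients block by block with Cramer's rule.
By Lemma~\ref{lem:det}, each denominator is $\pm1$ or $\pm2$.
Expanding along the substituted column shows that each numerator has absolute value at most $2m$.
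So $2\ve{g}/g_j$ is an integer vector of norm at most $4m$.
It is a nonzero integer multiple of $\ve{g}$, whence $\|\ve{g}\|\le4m$.

It remains to consider a circuit $\ve{g}$ of $A$ when $v$ is a row, say $\ve{a}$.
Let $K$ be the space of vectors in $\ker A'$ whose support is contained in that of $\ve{g}$.
It is spanned by circuits of $A'$, and $K\cap\ve{a}^\perp$ is the line through $\ve{g}$, so $\dim K\le2$.
If $\dim K=1$, then $\ve{g}$ is a circuit of $A'$ and we are done.
Otherwise $K$ has a basis $\ve{h},\ve{h}'$ of circuits of $A'$ and is not contained in $\ve{a}^\perp$.
Then $(\ve{a}\cdot\ve{h}')\ve{h}-(\ve{a}\cdot\ve{h})\ve{h}'$ is a nonzero integer multiple of $\ve{g}$, and its norm is at most $2\cdot4mn\cdot4m$.
\end{proof}

\paragraph{The Algorithm.}
The rest combines two standard tools: the proximity argument of Cook et al.~\cite{CGST} and dynamic programming over the incidence graph (cf.~\cite{GOR}).

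\begin{proof}[Proof of Theorem~\ref{thm:four}]
The components of $G_I(A)$ are independent subproblems, and single vertices are trivial, so we may assume that Lemma~\ref{lem:circuits} applies.
Use linear programming to find a rational solution $\ve{x}^*$, and reject if there is none.
Suppose that $\ve{x}$ is an integer solution, and decompose $\ve{x}-\ve{x}^*=\sum_i\lambda_i\ve{g}^i$ conformally.
The vector $\ve{x}-\sum_i\lfloor\lambda_i\rfloor\ve{g}^i$ is integral, satisfies the equations, and lies coordinatewise between $\ve{x}^*$ and $\ve{x}$.
It is thus an integer solution within distance $D=32m^2n^2$ of $\ve{x}^*$.
We may therefore tighten the bounds so that each variable has at most $2D+1$ values.

Now follow an optimal recursion in the definition of $\td(G_I(A))$, which brute force finds in polynomial time.
At each stage we have a set $W$ of remaining vertices, and at most four rows and variables have been deleted on the way to it.
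For every choice of values of the deleted variables, we compute a table.
It lists the vectors that the variables of $W$ can contribute to the deleted rows while respecting their bounds and satisfying all rows in $W$.

For empty $W$, the table contains only the zero vector.
If $W$ is disconnected, we take the Minkowski sum of the tables of its components, one at a time.
If a variable is deleted next, we try all its values and add its own contribution.
If a row is deleted next, we keep the vectors that satisfy it together with the deleted variables, and drop its coordinate.
There are $\Oh((m+n)D^4)$ tables, each with at most $(2nD+1)^4$ entries.
The instance is feasible exactly when the table of the whole graph is nonempty.
\end{proof}

\section{Conclusions}

Hardness at incidence treedepth $5$ follows from one equivalence about $3$-colorings and one gadget.
Together with Theorem~\ref{thm:four}, this locates the threshold for matrices with entries in $\{-1,0,1\}$: feasibility is polynomial up to incidence treedepth $4$ and \NP-hard from $5$ on.
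Some restriction on the entries is needed for the positive result.
Indeed, writing each gadget directly as $y=r+qz_0$ gives \NP-hard instances with polynomially bounded coefficients and incidence treedepth $3$.

\end{document}
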